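\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tree}{\mathbf{T}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\mathrm{Re}\,}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\newtheorem{corl}[theoreml]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness on trees: a short proof]
{A short proof of uniqueness for the Schr\"odinger equation on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez-Bertolin and Jaming showed that a non-zero solution of the Schr\"odinger equation on a homogeneous tree, with a bounded time-dependent potential, cannot decay like $e^{-\mu|x|\log|x|}$, $\mu>1$, at two different times. We give a short and elementary proof, under a weaker decay assumption. It rests on a weight that turns the outward part of the adjacency operator into a creation operator, so that the commutator estimate reduces to the Cauchy--Schwarz inequality. The same proof applies to every tree of bounded degree without leaves. We also recover the extremal solutions of the free equation without harmonic analysis on the tree.
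\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the uniqueness theorem of Fern\'andez-Bertolin and Jaming \cite{FJ} for the equation
\begin{equation}\label{eq:schr}
i\partial_tu=\Lap u+Vu,\qquad \Lap u(x)=u(x)-\frac1{q+1}\sum_{y\sim x}u(y),
\end{equation}
on the homogeneous tree $\tree_q$ of degree $q+1$. Here $V=V(x,t)$ is bounded and may be complex valued. By a \emph{strong solution} we mean a solution in $C^1([0,1],\ell^2(\tree_q))$.

That theorem descends from Hardy's Uncertainty Principle \cite{Ha}, which limits the simultaneous Gaussian decay of a function and of its Fourier transform. Equivalently, it limits the Gaussian decay of a free Schr\"odinger wave at two times. Escauriaza, Kenig, Ponce and Vega \cite{EKPV1,EKPV2} proved this dynamical statement by real variable methods, which allow for a potential.

On $\Z$, the critical decay is that of Bessel functions, roughly $e^{-|n|\log|n|}$. Jaming, Lyubarskii, Malinnikova and Perfekt \cite{JLMP} found the extremal free solutions. For bounded real potentials they ruled out the decay $e^{-\mu|n|\log|n|}$ at two times when $\mu>(3+\sqrt3)/2$. Fern\'andez-Bertolin and Vega \cite{FV} then reached the range $\mu>1$, and Lyubarskii and Malinnikova \cite{LM} obtained sharp results for time-independent operators by complex analysis. The homogeneous tree was treated in \cite{FJ}. Related results may be found in \cite{AR,FGI,FRS} and in the survey \cite{FM}.

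Let us now state the results. We write $|x|$ for the distance from $x$ to a fixed root $o$, and set
$$
\nu=\frac{\sqrt q}{q+1},\qquad \|f\|_{(n)}=\Bigl(\sum_{|x|\ge n}|f(x)|^2\Bigr)^{1/2}.
$$
The scale of the problem is set by the free equation. The following is \cite[Theorem A]{FJ}, with the extremal function written as $e^{i\Lap/2}\delta_o$ rather than as an integral.

\begin{theoreml}\label{thA}
Let $u$ be a strong solution of \eqref{eq:schr} with $V=0$. There is a $\kappa$ such that
\begin{equation}\label{eq:hypA}
|u(x,0)|+|u(x,1)|\le\frac{\kappa}{\sqrt{|x|}}\left(\frac{e}{2(q+1)|x|}\right)^{|x|},\qquad x\ne o,
\end{equation}
if and only if $u(\cdot,0)=\gamma e^{i\Lap/2}\delta_o$ for some $\gamma\in\C$.
\end{theoreml}

Our main concern is the equation with a potential, for which we prove:

\begin{theoreml}\label{thB}
Let $u$ be a strong solution of \eqref{eq:schr} with $V$ bounded. Suppose that, for some $C>0$ and $0<a<\nu/\sqrt8$,
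\begin{equation}\label{eq:hypB}
\|u(0)\|_{(n)}+\|u(1)\|_{(n)}\le C\,\frac{a^n}{n!},\qquad n\ge0.
\end{equation}
Then $u\equiv0$.
\end{theoreml}

This contains the main theorem of \cite{FJ}, which is Theorem C there.

\begin{corl}\label{corC}
Let $u$ be a strong solution of \eqref{eq:schr} with $V$ bounded. Suppose that, for some $\mu>1$,
\begin{equation}\label{eq:hypC}
\sum_{x\in\tree_q}e^{2\mu|x|\log(|x|+1)}\bigl(|u(x,0)|^2+|u(x,1)|^2\bigr)<+\infty.
\end{equation}
Then $u\equiv0$.
\end{corl}

Indeed, under \eqref{eq:hypC} the left-hand side of \eqref{eq:hypB} is at most $C(n+1)^{-\mu n}\le C(n!)^{-\mu}$, and this is $O(a^n/n!)$ for every $a>0$.

The only earlier proof of Corollary \ref{corC} that we know is the one in \cite{FJ}, which builds on \cite{JLMP,FV}. It has four stages: an energy estimate with truncated weights; logarithmic convexity for an auxiliary family of weights; a Carleman inequality with a moving Gaussian weight and a correction near the root; and a cut-off argument giving a lower bound on annuli.

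We use instead a single weight, of size $\sqrt{R^{|x|}|x|!}$ with $R$ large. It is adapted to the problem in two ways. First, it turns the outward part of the Laplacian into an operator $B$ with $B^*B-BB^*\ge R$, while the rest of the equation stays bounded uniformly in $R$. Second, it grows much more slowly than the solution decays, so a crude bound at intermediate times justifies all computations. Differentiating one quadratic form then yields a gain of $e^{-R/8}$ at time $1/2$, whereas under \eqref{eq:hypC} the weighted norms at times $0$ and $1$ are $e^{o(R)}$. No cut-off, truncation or asymptotic expansion is needed. We bypass the lower bound on annuli of \cite{FJ} and do not reprove it.

Several ingredients are borrowed. The positive commutator computation and the use of a large multiple of $t(1-t)$ in the exponent come from \cite{EKPV1}, and were brought to $\Z$ in \cite{JLMP,F}, where weights of factorial type also appear. Splitting an adjacency operator into raising and lowering parts is standard, see \cite{HO}. The model for $B$ is the creation operator on the Bargmann--Fock space \cite{Ba}, and deriving weighted estimates from the canonical commutation relation goes back to Tr\`eves \cite{Tr}. Our contribution is the choice of weight that makes this relation available here, and the observation that it suffices for the whole theorem. The proof of Theorem \ref{thA} adapts the entire function argument of \cite{JLMP}. We apply it to the descendants of one vertex, which removes the need for the Helgason--Fourier transform.

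Section \ref{sec:prelim} fixes the notation and gives the bound at intermediate times. Theorem \ref{thA} is proved in Section \ref{sec:free}. Theorem \ref{thB} is proved in Section \ref{sec:carleman}, which does not depend on Section \ref{sec:free}. Section \ref{sec:other} deals with non-homogeneous trees.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Trees}
Let $q\ge1$ and $\tree=\tree_q$; the case $q=1$ is $\Z$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $\ell^2(\tree)$, and $S_n=\{x:|x|=n\}$. A vertex $x\ne o$ has one neighbor $x_p$ closer to the root, its mother. The neighbors of a vertex $x$ that are farther from the root are its daughters. They form a set $x_f$ of cardinality $d(x)$, so that $d(o)=q+1$ and $d(x)=q$ otherwise.

Define $P$ by $Pf(o)=0$ and $Pf(x)=f(x_p)$ for $x\ne o$. Its adjoint is $P^*f(x)=\sum_{y\in x_f}f(y)$, and $P+P^*$ is the adjacency operator. By Cauchy--Schwarz, both $P^*$ and $P+P^*$ have norm at most $q+1$. Equation \eqref{eq:schr} reads
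\begin{equation}\label{eq:split}
\partial_tu=\frac{i}{q+1}(P+P^*)u-i(1+V)u.
\end{equation}
Set $K=2+\|V\|_\infty$. As \eqref{eq:split} only couples neighbors,
\begin{equation}\label{eq:tail}
\|\partial_tu\|\le K\|u\|\quad\text{and}\quad\|\partial_tu\|_{(n)}\le K\|u\|_{(n-1)},\quad n\ge1.
\end{equation}

\subsection{Decay at intermediate times}
Factorial decay persists under the evolution, up to an exponential factor.

\begin{lemma}\label{lem:decay}
Let $u$ be a strong solution of \eqref{eq:schr} that satisfies \eqref{eq:hypB} for some $C,a>0$. Then there is an $M$ such that
$$
\|u(t)\|_{(n)}+\|\partial_tu(t)\|_{(n)}\le\frac{M^{n+1}}{n!},\qquad n\ge0,\quad t\in[0,1].
$$
\end{lemma}

\begin{proof}
Enlarge $C$ so that $\|u(t)\|\le C$ on $[0,1]$. By \eqref{eq:tail}, it is enough to show that $\|u(t)\|_{(n)}\le C(a+Kt)^n/n!$. This holds for $n=0$. If it holds for $n-1$, then \eqref{eq:tail} gives
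\[
\|u(t)\|_{(n)}\le C\frac{a^n}{n!}+CK\int_0^t\frac{(a+Ks)^{n-1}}{(n-1)!}\dd s=C\frac{(a+Kt)^n}{n!}.\qedhere
\]
\end{proof}

\section{The free equation}\label{sec:free}

In this section $\sigma=\nu/2\le1/4$, and $C$ may change from line to line. We use the classical Phragm\'en--Lindel\"of principle \cite[Lecture 6]{Le}: an entire function of exponential type that is bounded by $C$ on the sides of a sector of opening less than $\pi$ is bounded by $C$ in that sector.

\begin{proof}[Proof of Theorem \ref{thA}]
By Stirling's formula, \eqref{eq:hypA} is equivalent to
\begin{equation}\label{eq:hypA2}
|u(x,j)|\le Cq^{-n/2}\frac{\sigma^n}{n!},\qquad x\in S_n,\quad n\ge0,\quad j=0,1.
\end{equation}
Assume this holds. Since $|S_n|\le2q^n$, we get \eqref{eq:hypB} with $a=\sigma$, so Lemma \ref{lem:decay} applies. We fix $x\ne o$ and show that $u(x,1/2)=0$.

Let $E_k$ be the set of the $q^k$ descendants of $x$ at distance $k$ from $x$, and put
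$$
s_k(t)=e^{it}q^{-k/2}\sum_{y\in E_k}u(y,t)\quad(k\ge0),\qquad s_{-1}(t)=e^{it}q^{-1/2}u(x_p,t).
$$
Summing \eqref{eq:split} over $E_k$ gives $s_k'=i\nu(s_{k-1}+s_{k+1})$ for $k\ge0$. Moreover $|s_k(t)|\le\|u(t)\|_{(k)}\le M^{k+1}/k!$. Hence $F(z,t)=\sum_{k\ge0}s_k(t)z^k$ is entire in $z$ and may be differentiated termwise:
\begin{equation}\label{eq:F}
\partial_tF=i\nu(z+z^{-1})F+i\nu(s_{-1}-z^{-1}s_0).
\end{equation}
The last term is bounded for $|z|\ge1$. As $|x|\ge1$, \eqref{eq:hypA2} gives $|s_k(j)|\le C\sigma^{k+1}/(k+1)!$, and so $|F(z,j)|\le Ce^{\sigma|z|}/|z|$ for $j=0,1$.

Let $G(z)=F(z,1/2)$ and $z=\xi+i\eta$ with $|z|\ge1$. We solve \eqref{eq:F} starting from $t=0$ if $\eta\ge0$, and from $t=1$ if $\eta<0$. In both cases,
$$
|G(z)|\le C\frac{e^{\sigma(|z|-|\eta|)}}{|z|}+C\int_0^{1/2}e^{-\nu|\eta|\tau}\dd\tau.
$$
Thus $G$ tends to $0$ along the imaginary axis. Also, since $|z|-|\eta|\le\xi^2/|z|$, there is a $C_0$ such that $|G(z)|\le C_0e^{\sigma\xi^2/|z|}$ for all $z\neq0$.

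For $0<\varepsilon<\sigma$, it follows that $|G(z)e^{-\varepsilon z}|\le C_0$ where $0\le\sigma\xi\le\varepsilon|z|$. The rest of the right half-plane is a sector of opening less than $\pi$, so the same bound holds there. Letting $\varepsilon\to0$, and arguing likewise with $G(-z)$, we find that $G$ is bounded. By Liouville's theorem $G$ is constant, hence zero. In particular $u(x,1/2)=e^{-i/2}G(0)=0$. Therefore $u(\cdot,1/2)=\gamma\delta_o$ and $u(\cdot,0)=\gamma e^{i\Lap/2}\delta_o$.

Conversely, let $u(t)=e^{-i(t-1/2)\Lap}\delta_o$ and $x\in S_n$. A walk of length $k$ from $o$ to $x$ is determined by the $n$ times at which it first crosses the edges of the geodesic from $o$ to $x$, together with its other $k-n$ steps. There are thus at most $\binom kn(q+1)^{k-n}$ such walks. Expanding the exponential in powers of $P+P^*$, we get for $j=0,1$
$$
|u(x,j)|\le\sum_{k\ge n}\binom kn\frac{(q+1)^{k-n}}{k!\,(2(q+1))^k}=\frac{\sqrt e}{n!\,(2(q+1))^n},
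$$
which is \eqref{eq:hypA2}.
\end{proof}

\begin{remark}
This last solution shows that Theorem \ref{thB} fails for $a=\nu/2$. The constant $\nu/\sqrt8$, which we do not claim to be optimal, is therefore within a factor $\sqrt2$ of the best one. Further, as $(n+1)^n\le e^nn!$, the sum in \eqref{eq:hypC} with $\mu=1$ is at most $C\sum_n(e\sigma)^{2n}<+\infty$ for this solution. So Corollary \ref{corC} fails at the end-point $\mu=1$, a case listed as open in \cite{FJ}.
\end{remark}

\section{Uniqueness for bounded potentials via a Carleman estimate}\label{sec:carleman}

For $R\ge1$, define the weight $w$ by
\begin{equation}\label{eq:w}
w(o)=1,\qquad w(x)=(q+1)\sqrt{\frac{R|x|}{d(x_p)}}\;w(x_p).
\end{equation}
It increases from mother to daughter, and
\begin{equation}\label{eq:wsize}
1\le w(x)^2\le(R/\nu^2)^n\,n!,\qquad x\in S_n.
\end{equation}
Let $Bf=\frac1{q+1}wP(f/w)$ and let $B^*$ be its formal adjoint. Explicitly, $Bf(o)=0$ and
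$$
Bf(x)=\sqrt{\frac{R|x|}{d(x_p)}}\,f(x_p),\qquad B^*f(x)=\sqrt{\frac{R(|x|+1)}{d(x)}}\sum_{y\in x_f}f(y).
$$
We let them act on the Hilbert space $\Dom$ with norm given by
$$
\|f\|_\Dom^2=\sum_{x\in\tree}(|x|+1)|f(x)|^2.
$$

\begin{lemma}\label{lem:ccr}
For $f\in\Dom$,
$$
\|Bf\|^2=R\|f\|_\Dom^2\qquad\text{and}\qquad\|Bf\|^2-\|B^*f\|^2\ge R\|f\|^2.
$$
\end{lemma}

\begin{proof}
At each of the $d(x)$ daughters of $x$, $|Bf|^2$ takes the value $R(|x|+1)|f(x)|^2/d(x)$. This gives the identity. By Cauchy--Schwarz,
\[
\|B^*f\|^2\le R\sum_{x}(|x|+1)\sum_{y\in x_f}|f(y)|^2=R\sum_y|y||f(y)|^2,
\]
and the right-hand side is $\|Bf\|^2-R\|f\|^2$.
\end{proof}

In particular, $B$ and $B^*$ are bounded from $\Dom$ to $\ell^2(\tree)$, and $\langle Bf,g\rangle=\langle f,B^*g\rangle$ for $f,g\in\Dom$.

\begin{proposition}[Carleman estimate]\label{prop:carleman}
Let $u$ be a strong solution of \eqref{eq:schr} that satisfies \eqref{eq:hypB} for some $C,a>0$. Then, for $R\ge K^2+1$,
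$$
\int_0^1e^{(R-K^2-1)t(1-t)/2}\|wu(t)\|^2\dd t\le3R\bigl(\|wu(0)\|_\Dom^2+\|wu(1)\|_\Dom^2\bigr).
$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:decay} and \eqref{eq:wsize}, the norm of $wu\mathbf 1_{S_n}$ in $C^1([0,1],\Dom)$ is at most $M_R^{n+1}/\sqrt{n!}$ for some constant $M_R$. This is summable, so $wu\in C^1([0,1],\Dom)$, which justifies the computations below. Set
$$
\varphi(t)=\tfrac14(R-K^2-1)\,t(1-t),\qquad f=e^{\varphi}wu,
$$
and let $\Lambda=iB+\varphi'$, $\Lambda^*=-iB^*+\varphi'$. By \eqref{eq:split},
$$
\partial_tf-\Lambda f=\frac i{q+1}\,wP^*(f/w)-i(1+V)f.
$$
As $w$ increases from mother to daughter, $|wP^*(f/w)|\le P^*|f|$ pointwise. Hence
\begin{equation}\label{eq:error}
\|\partial_tf-\Lambda f\|\le K\|f\|.
\end{equation}
Next, the expansions of $\|\Lambda f\|^2$ and $\|\Lambda^*f\|^2$ have the same cross term $2\varphi'\Re\langle iBf,f\rangle$. So, by Lemma \ref{lem:ccr},
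\begin{equation}\label{eq:gain}
\|\Lambda f\|^2-\|\Lambda^*f\|^2=\|Bf\|^2-\|B^*f\|^2\ge R\|f\|^2.
\end{equation}

We now differentiate the real function $Q(t)=\langle(\Lambda+\Lambda^*)f,f\rangle$ and use \eqref{eq:error} and \eqref{eq:gain}:
\begin{align*}
Q'&=2\varphi''\|f\|^2+2\Re\langle\partial_tf,\Lambda f+\Lambda^*f\rangle\\
&=2\varphi''\|f\|^2+\|\partial_tf+\Lambda^*f\|^2-\|\partial_tf-\Lambda f\|^2+\|\Lambda f\|^2-\|\Lambda^*f\|^2\\
&\ge(2\varphi''-K^2+R)\|f\|^2=\|f\|^2.
\end{align*}
Therefore $\int_0^1\|f\|^2\dd t\le|Q(0)|+|Q(1)|$. Finally, as $|\varphi'|\le R/4$,
$$
|Q|\le2\|Bf\|\|f\|+\tfrac R2\|f\|^2\le3R\|f\|_\Dom^2,
$$
and $f=wu$ at $t=0$ and $t=1$.
\end{proof}

It remains to let $R$ tend to infinity.

\begin{proof}[Proof of Theorem \ref{thB}]
Let $b=a^2/\nu^2$, so that $b<1/8$. By \eqref{eq:hypB} and \eqref{eq:wsize},
$$
\|wu(0)\|_\Dom^2+\|wu(1)\|_\Dom^2\le C^2\sum_{n\ge0}(n+1)\frac{(bR)^n}{n!}=C^2(1+bR)e^{bR}.
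$$
Choose $c$ with $b<c<1/8$, and let $I$ be the interval around $1/2$ on which $t(1-t)/2\ge c$. Since $w\ge1$, Proposition \ref{prop:carleman} gives
$$
\int_I\|u(t)\|^2\dd t\le3C^2R(1+bR)\,e^{bR-c(R-K^2-1)}.
$$
The right-hand side tends to $0$ as $R\to\infty$, so $u$ vanishes on $I$. As $\|\partial_tu\|\le K\|u\|$, Gronwall's inequality shows that $u$ vanishes on $[0,1]$.
\end{proof}

\section{Other trees}\label{sec:other}

It is asked in \cite{FJ} whether Corollary \ref{corC} extends to large classes of graphs. Lemma \ref{lem:ccr} only requires each vertex to have a daughter, and this provides one such class.

\begin{proposition}\label{prop:other}
Let $\tree$ be a rooted tree in which $2\le\deg x\le D$ for every vertex $x$, and let
$$
\Lap u(x)=u(x)-\frac1{\deg x}\sum_{y\sim x}u(y).
$$
Then Theorem \ref{thB} holds on $\tree$ with $\nu=1/D$, and so does Corollary \ref{corC}.
\end{proposition}

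\begin{proof}
Now $1\le d(x)\le D$, and $P^*$ and $P+P^*$ have norm at most $D$. Take $K=1+D+\|V\|_\infty$, and replace $q+1$ by $\deg x$ in \eqref{eq:split}, in \eqref{eq:w} and in the definition of $B$. Then \eqref{eq:tail} and the explicit formulas for $B$ and $B^*$ are unchanged. For $R\ge K^2+1\ge D$, the weight increases from mother to daughter and satisfies \eqref{eq:wsize} with $\nu=1/D$. In particular \eqref{eq:error} still holds. Lemma \ref{lem:decay} and Section \ref{sec:carleman} use nothing else about the tree.
\end{proof}

\begin{remark}
Neither bound on the degree can be dropped. If two leaves $y,y'$ have a common neighbor, then $g=\delta_y-\delta_{y'}$ satisfies $\Lap g=g$, and $e^{-it}g$ is a finitely supported free solution.

For unbounded degrees, we recall the example of \cite[Section 5]{FJ}, based on \cite{Fu}. Give the root two daughters and, for $k\ge1$, give $N_k$ daughters to each vertex of $S_{2k-1}$ and one to each vertex of $S_{2k}$. Let $g(o)=1$, $g=(-1)^k/(N_1\cdots N_k)$ on $S_{2k}$, and $g=0$ on the odd spheres. Then $\Lap g=g$ and $\|g\mathbf 1_{S_{2k}}\|^2=2/(N_1\cdots N_k)$, which can be made to decay as fast as we wish.
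\end{remark}

\end{document}
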